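# Darboux transformations for a scheme on an arbitrary polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which general linear difference schemes in two variables are covariant under Darboux transformations, when the stencil consists of the lattice points of a convex polygon. If the polygon has no interior lattice point, one formula gives a binary Darboux transformation. This case comprises the 6-point scheme and two-row schemes of arbitrary length. If the polygon has an interior lattice point, generic data admit no Darboux transformation to a scalar scheme, whatever its range and however many eigenfunctions are used. We give a related obstruction for differential equations of order at least three. We also prove that the 6-point scheme has no Moutard reduction, a question left open by Nieszporski.

*Darboux transformations, difference schemes, Newton polygons, Moutard reduction*

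## 1 Introduction

Much of discrete soliton theory is built on a short list of linear schemes that admit Darboux transformations. The aim of this paper is to complete that list for general schemes with convex stencils in two variables.

The fundamental transformation of Jonas was first discretized for the 4-point scheme (see [4]). Nieszporski [1] extended it to the general second order differential equation and to the 6-point scheme
$$A\Psi_{m+2,n}+B\Psi_{m,n+2}+2C\Psi_{m+1,n+1}+G\Psi_{m+1,n}+H\Psi_{m,n+1}=F\Psi .\tag{1}$$
The review [2] takes (1) as the master linear problem. The self-adjoint 5-point and 7-point schemes have Moutard type transformations [3]. For the general 7-point scheme the gauge construction fails [1], which does not exclude other constructions.

For differential operators of higher order, first order transformations are classified in [5], and constraints on Laplace maps of third order operators are found in [6]. Both works concern differential substitutions, without potentials.

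Our main result is the following alternative for the general scheme on a polygon $N$.

- If $N$ has no interior lattice point, a binary Darboux transformation exists for all coefficients (section 5).
- If $N$ has an interior lattice point, generic data admit no Darboux transformation (section 6). The coefficients of the transformation may be arbitrary functions, and any scalar scheme is allowed as the target.

Section 2 counts the independent values of a solution, section 3 treats differential equations, and section 4 defines the transformations. Section 7 supplies the non-existence theorem for Moutard reductions of (1) that was asked for in [1].

Several ideas are borrowed. The stream function of section 4 is used for planar bipartite graphs by Kenyon and Sheffield [7]. The module language of section 3 is that of [8]. The use of divisors on a spectral curve comes from finite-gap theory [9], and the invariant measure argument of section 6 is of Furstenberg's type [10].

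## 2 Independent values of a scheme

Let $N$ be a convex lattice polygon of positive area and $S=N\cap\mathbb Z^2$. A *scheme of type $N$* is an equation
$$(L\Psi)(y):=\sum_{a\in S}c_a(y)\Psi(y+a)=0,\qquad y\in\mathbb Z^2,\tag{2}$$
with complex coefficients, where $c_a$ vanishes nowhere if $a$ is a vertex of $N$. The adjoint $(L^\dagger\Phi)(x)=\sum_a c_a(x-a)\Phi(x-a)$ has type $-N$.

We regard $\Psi(x)$ as a linear form on the solution space. For $X\subset\mathbb R^2$, let $E(X)$ be the span of these forms with $x\in X\cap\mathbb Z^2$.

By duality, every finite linear relation among the $\Psi(x)$ is a finite combination $\sum\lambda_y(L\Psi)(y)$. If $\lambda\ne0$, the support of this combination has convex hull $\operatorname{conv}(\operatorname{supp}\lambda)+N$, because each vertex of a Minkowski sum is a sum of vertices in only one way. This proves the following.

**Lemma 1.** *The equations (2) are linearly independent. For convex $X$, the relations among the $\Psi(x)$, $x\in X$, are spanned by the equations with $y+N\subset X$.*

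We need two consequences.

(a) The dimension of $E(nN)$ is $r(n):=|nN\cap\mathbb Z^2|-|(n-1)N\cap\mathbb Z^2|$. By Pick's formula, $r(n)-r(n-1)=2\operatorname{Area}N$ for $n\geq2$.

(b) Let $\nu$ be a primitive integer covector and $H(m)=\{\nu\cdot x\le m\}$. Let $\ell(\nu)$ be the lattice length of the face of $N$ on which $\nu$ is maximal. Modulo $E(H(m-1))$, the values on the line $\nu\cdot x=m$ obey only an ordinary recurrence of order $\ell(\nu)$, with nonzero extreme coefficients. So any $\ell(\nu)$ consecutive points of that line give a basis of $E(H(m))/E(H(m-1))$.

## 3 Darboux transformations for 2D differential equations of higher order

In this section $x,y$ are continuous variables, $K$ is the field of meromorphic germs at a point, and $\mathcal D=K[\partial_x,\partial_y]$. Let $\mathcal L$ be an analytic operator of order $d$ whose principal symbol has $d$ distinct linear factors at that point. Take nonzero $\theta,\phi$ with $\mathcal L\theta=0=\mathcal L^\dagger\phi$.

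Green's formula reads $\phi\mathcal L=\partial_xJ_2-\partial_yJ_1$. So each solution $\psi$ has a potential $\omega$, with $\omega_x=J_1\psi$ and $\omega_y=J_2\psi$. Let $\Omega$ be a potential of $\theta$.

The expressions $q\omega+P\psi$, with $q\in K$ and $P\in\mathcal D/\mathcal D\mathcal L$, form a $\mathcal D$-module. Let $\mathcal M_t$ be the submodule of expressions that vanish at $(\psi,\omega)=(\theta,\Omega+t)$. A *binary Darboux transformation with constant $t$* is a generator $\bar\psi$ of $\mathcal M_t$ whose annihilator is generated by one operator $\bar{\mathcal L}$. For $d=2$ the transformation of [1] is $\bar\psi=\omega-(\Omega+t)\psi/\theta$, with $t$ a free parameter. We now take $d\ge3$.

Each characteristic family $j=1,\dots,d$ carries a formal solution $e^{\lambda g_j}(a_0+a_1\lambda^{-1}+\dots)$ with $a_0\neq0$, obtained from the usual transport equations. It has a potential in $e^{\lambda g_j}K((\lambda^{-1}))$, since $\partial_x$ or $\partial_y$ is invertible on that space. Let $\deg_j$ be the degree in $\lambda$ of an expression evaluated on this pair. An operator of order $s$ raises a finite $\deg_j$ by at most $s$. It raises it by exactly $s$ unless its principal symbol vanishes at $dg_j$.

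Suppose that $\chi$ has finite degrees and that its annihilator is generated by an operator of order $d$. The symbol of that operator vanishes at all $dg_j$, and so divides every other symbol that does. Hence, if $P\chi\ne0$ and $P$ has the least order possible for this element,
$$\operatorname{ord}P=\max_j\,(\deg_jP\chi-\deg_j\chi).\tag{3}$$

Formula (3) applies to $\psi$, and also to any transformation $\bar\psi$. Indeed, the degrees of $\bar\psi$ are finite because $\mathcal M_t$ contains the derivatives of $\psi/\theta$. The symbol of $\bar{\mathcal L}$ then vanishes at all $dg_j$, so its order $\bar d$ is at least $d$. The derivatives of $\bar\psi$ up to order $n$ span $\bar dn+O(1)$ dimensions inside a space of dimension $dn+O(1)$. Hence $\bar d=d$.

Suppose now that transformations $\bar\psi$ and $\chi$, with constants $t\neq t'$, have the same degrees. The coefficient $q$ of $\omega$ in $\chi$ is nonzero, since $\chi$ generates $\omega-(\Omega+t')\psi/\theta$. The value of $\chi$ at $(\theta,\Omega+t)$ is $q(t-t')$, and we rescale $\chi$ to make this value $1$.

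Then $\chi_x$ and $\chi_y$ lie in $\mathcal M_t$. By (3), $\chi_x=P_1\bar\psi$ and $\chi_y=P_2\bar\psi$ with operators of order at most one. The operator $\partial_yP_1-\partial_xP_2$ annihilates $\bar\psi$ and has order less than $d$, so it is zero. Therefore $P_1=\partial_x\circ p$ and $P_2=\partial_y\circ p$ for some $p\in K$.

Thus $\chi-p\bar\psi=q_0\omega+P_0\psi$ is a nonzero expression with zero derivatives. In particular $q_0$ is constant, and there are two cases.

- If $q_0=0$, the expression has some finite degree by (3). So does one of its derivatives, which is impossible.
- If $q_0\neq0$, scale it to $1$. Then $J_1+\partial_xP_0=Q_1\mathcal L$ and $J_2+\partial_yP_0=Q_2\mathcal L$ for some operators $Q_1,Q_2$. Green's formula gives $\phi=\partial_xQ_2-\partial_yQ_1$. Applying the adjoint of this identity to $1$ gives $\phi=0$, a contradiction.

So each degree vector in $\mathbb Z^d$ serves at most one constant, and we obtain the following theorem.

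**Theorem 1.** *Let $\mathcal L$ have order at least three and simple characteristics. For all nonzero $\theta$ and $\phi$, a binary Darboux transformation exists for at most countably many values of $t$.*

## 4 Potentials and Darboux transformations for a general scheme

### 4.1 The potential

Let $L\Psi=0$ and $L^\dagger\Phi=0$, and fix a point $o$ in the interior of $N$. For each $y$ and each $a\in S$, let the current $\Phi(y)c_a(y)\Psi(y+a)$ flow along the segment from $y+o$ to $y+a$. We call these segments, for fixed $y$, the *star* of $y$.

The total current leaving $y+o$ is $\Phi(y)(L\Psi)(y)=0$. The total current entering a lattice point $x$ is $\Psi(x)(L^\dagger\Phi)(x)=0$. So there is a stream function, unique up to a constant, which jumps across each segment by the current in it. The *potential* $\omega(x)$ is its value at $x+\xi$, where $\xi$ is a fixed small generic vector.

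Thus $\omega(x')-\omega(x)$ is a linear form in the values of $\Psi$ within distance $\delta:=\operatorname{diam}N+1$ of $[x,x']$. Moving $o$ or $\xi$ changes $\omega$ only by a local linear form in $\Psi$. This does not affect the existence of the transformations defined next.

### 4.2 Data and transformations

*Data of kind $(k,k')$* consist of

- a scheme $L$ of type $N$;
- solutions $\Theta_1,\dots,\Theta_k$, linearly independent on every $k\times k$ square of lattice points;
- adjoint solutions $\Phi_1,\dots,\Phi_{k'}$;
- a potential $\Omega_{ij}$ of $\Theta_i$ with respect to $\Phi_j$, for all $i,j$.

The part of the data that lies in a finite box ranges over an irreducible variety. Indeed, by Lemma 1 the solutions on a box form a vector bundle over the space of coefficients, and each $\Omega_{ij}$ adds one free constant. *Generic* will mean outside countably many proper subvarieties of these varieties. Generic data are dense by Baire's theorem.

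Let $\mathcal V$ be the space of tuples $(\Psi,\omega_1,\dots,\omega_{k'})$ formed by a solution and its potentials. Call a lattice point *deep* in a convex set $X$ if its $\delta$-neighbourhood lies in $X$. If $x$ is deep in $X$, define a space of linear forms on $\mathcal V$ by
$$\hat E(X)=E(X)\oplus\mathbb C\,\omega_1(x)\oplus\dots\oplus\mathbb C\,\omega_{k'}(x).$$
By convexity it does not depend on $x$. Let $W(X)\subset\hat E(X)$ consist of the forms that vanish on the $k$ tuples $(\Theta_i,\Omega_{i1},\dots,\Omega_{ik'})$.

**Definition.** A *Darboux transformation of range $\rho\geq\delta$* is a linear map from $\mathcal V$ onto the solution space of a scheme $\bar L$, of any type, with the two properties below. Here $\bar\Psi$ is the image, $\bar E(X)$ is the span of the forms $\bar\Psi(x)$ with $x\in X$, and $D_\rho$ is the disc of radius $\rho$.

- (D1) $\bar\Psi(x)\in W(x+D_\rho)$ for every $x$.
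- (D2) $W(X)\subset\bar E(X+D_\rho)$ for every convex $X$ with a deep point.

Kind $(1,1)$ is the binary case. There (D1) says that $\bar\Psi$ is a local combination of $\Psi$ and $\omega$ that vanishes for $(\Theta,\Omega)$. Condition (D2) says that $\omega-\Omega\Psi/\Theta$ and the differences of $\Psi/\Theta$ can be recovered locally from $\bar\Psi$. Kinds $(1,0)$ and $(0,1)$ contain the Lévy and adjoint Lévy transformations, and higher kinds contain the vectorial ones.

Since the map is onto, section 2 applies to $\bar E$. Since the $\Theta_i$ are independent on half-planes, for $m'<m$ we have
$$W(H(m))/W(H(m'))\cong\hat E(H(m))/\hat E(H(m'))\cong E(H(m))/E(H(m')).\tag{4}$$

By (D1) and (D2), $\bar E(H(m))$ lies between $W(H(m-c))$ and $W(H(m+c))$ for a constant $c$. Comparing growth of dimensions by (b), we see that $L$ and $\bar L$ have the same $\ell(\nu)$ for every $\nu$. So the type of $\bar L$ is a translate of $N$. After renumbering its equations we may assume that it is $N$.

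## 5 Schemes without interior points and their Darboux transformations

### 5.1 The general construction

Let $N$ have no interior lattice point, and take data of kind $(1,1)$. Choose $o$ off the lattice lines parallel to the edges of $N$. The key fact is
$$\omega(x')-\omega(x)\in E(y+N)\qquad\text{for all }x,x'\in y+S.\tag{5}$$

All points of $y+S$ lie on the boundary. So it suffices to prove (5) for neighbours $x,x'$ on an edge, say on the line $\nu=m$, with $y+N\subset H(m)$.

No segment passes through a lattice point other than its end. Hence the only currents near $x$ are multiples of $\Psi(x)$, and likewise for $x'$. Modulo $\Psi(x)$ and $\Psi(x')$, the difference in (5) is therefore the flux through the open interval $(x,x')$.

The star of $y'$ contributes to this flux only if the interior of $y'+N$ meets $(x,x')$. In that case the open chord that the line cuts from $y'+N$ contains no lattice point, so it lies inside $(x,x')$. The contribution is then the flux of the star through the whole line. Using $(L\Psi)(y')=0$, it equals
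$$\pm\,\Phi(y')\sum_{a:\ \nu\cdot(y'+a)<m}c_a(y')\Psi(y'+a)\qquad\text{modulo }\Psi(x),\Psi(x').\tag{6}$$

It remains to see that the points in (6) lie in $y+N$. Use $h=\nu$ as the second coordinate. Write the section of $y+N$ at height $h$ as $[\lambda(h),\mu(h)]$, with $\lambda$ convex and $\mu$ concave. Let $y'-y=(s,b)$, so that $b>0$. Since the chord lies in the top edge of $y+N$, convexity gives, for $h\le m$,
$$\lambda(h)-\lambda(h-b)\le\lambda(m)-\lambda(m-b)\le s\le\mu(m)-\mu(m-b)\le\mu(h)-\mu(h-b).$$
So each section of $y'+N$ at height $h\le m$ lies in $y+N$. This proves (5).

Now put
$$u=\Psi/\Theta,\qquad v=\omega-(\Omega+t)\,u .\tag{7}$$
Number the points of $S$ as $a_0,a_1,\dots$. Let $\mathbf u(y)$ and $\mathbf v(y)$ be the column vectors with entries $u(y+a_i)-u(y+a_0)$ and $v(y+a_i)-v(y+a_0)$, for $i\ge1$.

By (5), the entries of $\mathbf v(y)$ lie in $E(y+N)$. They vanish for $\Psi=\Theta$, so they are combinations of the entries of $\mathbf u(y)$. Thus
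$$\mathbf v(y)=-\big(M(y)+t\big)\mathbf u(y),\tag{8}$$
where the matrix $M(y)$ is read off from the currents as in (6) and does not depend on $t$.

Equation (2) says that $\kappa(y)\mathbf u(y)=0$, where $\kappa(y)$ is the row with entries $c_{a_i}(y)\Theta(y+a_i)$. Hence
$$(\bar Lv)(y):=\kappa(y)\big(M(y)+t\big)^{-1}\mathbf v(y)=0 .\tag{9}$$

We check the definition for all $t$ outside a countable set.

*Type.* As $t\to\infty$, the coefficients of $t\bar L$ tend to those of $u\mapsto L(\Theta u)$. So for each $y$, only finitely many $t$ make $M(y)+t$ singular or make a vertex coefficient of $\bar L$ vanish.

*Locality.* Condition (D1) is clear. The space $W(X)$ is spanned by one value of $v$ and the differences $u(x')-u(x)$ with $x,x'\in X$. The differences of points of $S$ generate $\mathbb Z^2$, so inverting (8) gives (D2).

*Surjectivity.* We have $-v/t\to u$. So on any box $X$, the forms $v(x)$ span at least $\dim E(X)$ dimensions for all but finitely many $t$. By Lemma 1 applied to $\bar L$, they then obey no relations beyond (9). Every solution of (9) therefore defines a linear functional on their span. Extending this functional to all forms gives a preimage in $\mathcal V$.

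**Theorem 2.** *Let $N$ have no interior lattice point. Let $L$ be any scheme of type $N$, $\Theta$ a nowhere vanishing solution and $\Phi$ an adjoint solution. For all but countably many $t$, the map $\bar\Psi=\omega-(\Omega+t)\Psi/\Theta$ is a Darboux transformation, for the potential $\Omega+t$, onto the scheme (9) of type $N$.*

For the scheme (1), the terms (6) give the entries $B_{m,n-1}\Phi_{m,n-1}\Theta_{m,n+1}$ and $A_{m-1,n}\Phi_{m-1,n}\Theta_{m+1,n}$ of the transformation matrix in [1], up to sign.

### 5.2 Specification to two-row schemes

Up to affine automorphisms of $\mathbb Z^2$, a lattice polygon without interior lattice points is either the triangle with vertices $(0,0),(2,0),(0,2)$, or has vertices $(0,0),(p,0),(q,1),(0,1)$ with $p\ge1$, $q\ge0$ [11]. The second family gives the *two-row schemes*
$$L\Psi=\sum_{i=0}^pA_i\Psi_{m+i,n}+\sum_{j=0}^qB_j\Psi_{m+j,n+1}=0 .\tag{10}$$

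Here the transformation has a closed form. Taking coefficients with indices out of range to be zero, put
$$\alpha_i=\sum_{s\ge1}(\Phi A_{i+s})_{m-s,n},\qquad\beta_j=\sum_{s\ge1}(\Phi B_{j+s})_{m-s,n},\qquad a=\Phi A_0+\alpha_0,$$
$$J\Psi=\sum_i\alpha_i\Psi_{m+i,n}+\sum_j\beta_j\Psi_{m+j,n+1}.$$
With $\Delta_m,\Delta_n$ the forward differences, the adjoint equation gives $\Delta_m(J\Psi)=\Phi L\Psi+\Delta_n(a\Psi)$. So we may take $\Delta_m\omega=a\Psi$ and $\Delta_n\omega=J\Psi$.

For a two-row operator $Z$, telescoping along the rows gives
$$Z(\Theta u)=Z(\Theta)u+Z'(\Delta_mu)+Z''\Delta_nu .$$
Here $Z''$ is a function, and $Z'$ is an operator with one point fewer in each row. Absorb $t$ into $\Omega$ and put $R=\Omega_{m,n+1}-J''$. Then
$$\Delta_mv=-\Omega_{m+1,n}\Delta_mu,\qquad\Delta_nv=J'(\Delta_mu)-R\,\Delta_nu ,$$
and eliminating $u$ gives the new scheme
$$(RL'+L''J')\left(\frac{\Delta_mv}{\Omega_{m+1,n}}\right)+L''\Delta_nv=0 .$$

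Along each row this is the usual one-dimensional binary transformation, of the kind known for constrained KP hierarchies [12].

## 6 Schemes with interior points

Let $0$ be an interior point of $N$, and take $o=0$. For an edge $e$, let $\nu_e$ be its primitive outer normal, $\tau_e$ its primitive direction and $\ell_e$ its lattice length. Put $h_e=\max_N\nu_e\ge1$ and $H_e(m)=\{\nu_e\cdot x\le m\}$. Then $2\operatorname{Area}N=\sum_eh_e\ell_e$.

After enlarging $\rho$, we may replace $D_\rho$ by $\rho N$ in (D1) and (D2), with $\rho$ an integer. We first extract from a transformation a Zariski closed condition on the data. We then exhibit data that violate it.

### 6.1 Frames

Consider the spaces
$$U_e(x)=\hat E\big(H_e(\nu_e\cdot x+\rho h_e)\big)\big/\hat E\big(H_e(\nu_e\cdot x-\rho h_e)\big),$$
of dimension $2\rho h_e\ell_e$, and the natural maps $\pi_e:\hat E(x+\rho N)\to U_e(x)$. A *frame* on a box is a family of subspaces $\Lambda_e(x)\subset U_e(x)$, for $x$ in the box, such that

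- (F1) $\Lambda_e(x+\tau_e)=\Lambda_e(x)$ whenever both points lie in the box;
- (F2) for each $x$, some nonzero $w\in W(x+\rho N)$ has $\pi_ew\in\Lambda_e(x)$ for all $e$;
- (F3) for each $x$, $\ \sum_e\dim\Lambda_e(x)\le\rho\sum_eh_e\ell_e+k-k'$.

**Lemma 2.** *Data that admit a transformation of range $\rho$ have a frame on every box.*

*Proof.* For $m=\nu_e\cdot x$, let $\Lambda_e(x)$ be the image of $\bar E(H_e(m))$ in $U_e(x)$. Then (F1) holds. Condition (F2) holds with $w=\bar\Psi(x)$, which is nonzero by Lemma 1.

By (D1) and (D2), $\Lambda_e(x)$ is isomorphic to
$$\Lambda_{e,m}:=\bar E(H_e(m))/W(H_e(m-\rho h_e)).$$
By (b) and (4), numerator and denominator both grow by $\ell_e$ when $m$ increases by one. So $\dim\Lambda_{e,m}$ does not depend on $m$.

For large $n$, consider the natural map
$$\bar E(nN)\longrightarrow\bigoplus_e\Lambda_{e,nh_e}.$$
We claim that it is onto. By (D1), the $e$-th summand is a quotient of $\bar E(H_e(nh_e))/\bar E(H_e((n-2\rho)h_e))$. By (b), it is spanned by the $\bar\Psi(x)$ with $x$ in a block of bounded size, which we place at the midpoint of the edge $ne$. For large $n$ this block lies in $nN$ and far from the other edges. By (D1), its forms map to zero in the other summands. This proves the claim.

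By (D2), the kernel contains $W((n-\rho)N)$, which has dimension $r(n-\rho)+k'-k$. Since $\dim\bar E(nN)=r(n)$, statement (a) gives (F3). ∎

By section 2, the spaces $\hat E(x+\rho N)$ and $U_e(x)$ are algebraic vector bundles over the variety of data in a larger box. The maps $\pi_e$, the identifications $U_e(x)=U_e(x+\tau_e)$ and the evaluations defining $W$ are bundle maps.

So (F1)–(F3) are closed conditions on the data, the subspaces $\Lambda_e(x)$ and the lines $\mathbb Cw$. Grassmannians are projective. Hence *the data that have a frame on a given box form a Zariski closed set*.

It remains to find one set of data and one box with no frame.

### 6.2 Constant coefficients

Let the $c_a$ be constant and put $f(z)=\sum_ac_az^a$, where $z^a=z_1^{a_1}z_2^{a_2}$. We use Khovanskii's theorem [13]. For generic $c_a$, the curve $C^\circ=\{f=0\}\subset(\mathbb C^*)^2$ is smooth, and its closure $C$ in the toric surface of $N$ is smooth, connected and transversal to the boundary. The genus of $C$ is the number of interior lattice points of $N$, so here it is positive.

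For an edge $e$, put $s=z^{\tau_e}$ and $\zeta=z^b$, where $b\in\mathbb Z^2$ and $\nu_e\cdot b=-1$. Then
$$f=\zeta^{-h_e}\big(f_0(s)+\zeta f_1(s)+\dots\big).$$
The points of $C\setminus C^\circ$ on $e$ correspond to the $\ell_e$ simple nonzero roots $\lambda$ of $f_0$. At each of them $\zeta$ is a local parameter, and $z^x$ has a pole of order $\nu_e\cdot x$.

Almost all choices of the $c_a$ also have the following properties for every edge.

- (i) The numbers $\log|\lambda|$ are linearly independent over $\mathbb Q$.
- (ii) $f_1(\lambda)\ne0$ at every root, so that $s-\lambda$ is also a local parameter.

For (ii), note that $N$ has a lattice point on the line $\nu_e=h_e-1$, as a unimodular triangulation shows.

Assume $(k,k')\ne(0,0)$. There are only countably many divisors supported on $C\setminus C^\circ$, and distinct points of a curve of positive genus are linearly inequivalent. So we can choose distinct points $P_1,\dots,P_k,Q_1,\dots,Q_{k'}\in C^\circ$ such that
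$$\textstyle\sum P_i-\sum Q_j\ \text{ is not linearly equivalent to a divisor supported on }C\setminus C^\circ.\tag{11}$$
Put $\Theta_i(x)=P_i^x$ and $\Phi_j(x)=Q_j^{-x}$.

For $\Psi=z^x$ and $\Phi=Q^{-x}$, the fluxes defining the two unit differences of $\omega$ are $(z/Q)^x\gamma_1(z)$ and $(z/Q)^x\gamma_2(z)$, with Laurent polynomials $\gamma_1,\gamma_2$. The net flux out of a unit square is $\Phi L\Psi$ at the lattice point inside it. Therefore
$$(z_1/Q^{(1)}-1)\gamma_2-(z_2/Q^{(2)}-1)\gamma_1=\text{monomial}\cdot f,$$
where $Q=(Q^{(1)},Q^{(2)})$. On $C$ we can thus define
$$\eta_Q=\frac{\gamma_1}{z_1/Q^{(1)}-1}=\frac{\gamma_2}{z_2/Q^{(2)}-1}.$$
This function is regular on $C^\circ\setminus\{Q\}$ and has at most a simple pole at $Q$. The pole is present, because $df(Q)\ne0$ prevents $\gamma_1$ and $\gamma_2$ from both vanishing at $Q$.

Each $z\in C^\circ\setminus\{Q_1,\dots,Q_{k'}\}$ now gives an element of $\mathcal V$, namely $\Psi=z^x$, $\omega_j=(z/Q_j)^x\eta_{Q_j}(z)$. We take $\Omega_{ij}$ to be this $\omega_j$ at $z=P_i$.

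Evaluation on these elements turns forms into rational functions on $C$. The map is injective: the poles at the $Q_j$ detect the $\omega_j$, and a Laurent polynomial that vanishes on $C^\circ$ is a multiple of $f$. Under this map:

- elements of $W(X)$ vanish at the $P_i$, and their only possible poles on $C^\circ$ are simple poles at the $Q_j$;
- multiplication by $z^x$ carries $\hat E(X)$ and $W(X)$ to $\hat E(X+x)$ and $W(X+x)$;
- Laurent expansion at the points $p$ on $e$ gives an isomorphism
$$U_e(0)\cong\bigoplus_p\zeta^{-\rho h_e}\mathbb C[[\zeta]]\big/\zeta^{\rho h_e}\mathbb C[[\zeta]].\tag{12}$$

To verify (12), filter both sides by pole order. By (b), the map on each graded piece is a Vandermonde matrix in the roots $\lambda$.

Suppose that these data have frames on arbitrarily large square boxes. Put $\Gamma_e(x)=z^{-x}\Lambda_e(x)\subset U_e(0)$. The tuples $(\Gamma_e(x))_e$ lie in the compact set $\mathcal Z$ of tuples of subspaces satisfying (F2) and (F3) at $x=0$. Condition (F1) becomes $\Gamma_e(x+\tau_e)=s^{-1}\Gamma_e(x)$.

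Let $x$ be uniformly distributed in a box, and let $\mu$ be a weak limit of the distributions of these tuples as the boxes grow. Then $\mu$ is a probability measure on $\mathcal Z$. Its $e$-th marginal $\mu_e$ is invariant under multiplication by $s=z^{\tau_e}$, since the boundary of a box has vanishing proportion.

The eigenvalues of $s$ on an exterior power of $U_e(0)$ are products of the roots $\lambda$. By (i), distinct eigenvalues have distinct moduli. The Jordan form then shows that, for every subspace $\Gamma$, the sequence $s^n\Gamma$ converges to an $s$-invariant subspace. Let $\mathcal I$ be the closed set of invariant subspaces. By invariance and dominated convergence,
$$\int\operatorname{dist}(\Gamma,\mathcal I)\,d\mu_e=\int\operatorname{dist}(s^n\Gamma,\mathcal I)\,d\mu_e\longrightarrow0 .$$
So $\mathcal Z$ contains a tuple in which every $\Gamma_e$ is invariant under the corresponding $s$.

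By (ii), $s$ acts on each summand of (12) as a single Jordan block, and the blocks have distinct eigenvalues. Hence
$$\Gamma_e=\bigoplus_p\zeta^{-d_p}\mathbb C[[\zeta]]\big/\zeta^{\rho h_e}\mathbb C[[\zeta]]$$
for some integers $d_p$. Condition (F3) now says that $\sum d_p\le k-k'$, the sum running over all points at infinity. Condition (F2) gives a nonzero rational function $w$ with
$$\operatorname{div}w\ \ge\ \sum P_i-\sum Q_j-\sum d_p\,p .$$
The left side has degree zero and the right side has nonnegative degree. So they are equal, which contradicts (11).

Thus on some box these data have no frame, and the closed set of section 6.1 is proper. With Lemma 2 we obtain the following theorem.

**Theorem 3.** *Let $N$ have an interior lattice point and let $(k,k')\ne(0,0)$. For every $\rho$, the data of kind $(k,k')$ that admit a Darboux transformation of range $\rho$ satisfy a nontrivial algebraic condition on finitely many of their values. In particular, generic data admit no Darboux transformation.*

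The exceptional values of $t$ in Theorem 2 are also cut out by countably many nontrivial algebraic conditions. The two theorems therefore give the classification.

**Conclusion (Darboux covariant schemes).** *The following are equivalent.*

1. *Generic data of type $N$ admit a binary Darboux transformation.*
2. *Generic data of type $N$ and of some kind $(k,k')\neq(0,0)$ admit a Darboux transformation.*
3. *$N$ has no interior lattice point.*
4. *Up to an affine automorphism of $\mathbb Z^2$, the scheme is the 6-point scheme (1) or a two-row scheme (10).*

In particular, the general, non-self-adjoint, 5-point cross, 7-point and 9-point schemes are not covariant.

## 7 Discrete Moutard case

The Moutard and Goursat reductions in [1, 2] each rest on a local linear rule $\Phi=\mathcal R\Theta$ that turns every solution into an adjoint solution. Examples are $\Phi=\Theta$ and $\Phi=(\Theta_{m+1,n}+\Theta_{m,n+1})/F$.

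Let $N$ be a triangle. Let $\mathcal R$ be any linear difference operator, with finite stencil and variable coefficients, that maps solutions of $L$ to solutions of $L^\dagger$. Fix the primitive outer normal $\nu$ of one edge of $N$.

On $-N$, the maximum of $\nu$ is attained at a single vertex. So the adjoint equation expresses the form $(\mathcal R\Psi)(x)$ through the forms $(\mathcal R\Psi)(x')$ with $\nu\cdot x'\le\nu\cdot x-1$. Iterating, we find that $w=(\mathcal R\Psi)(x)$ lies in $E(H(m))$ for every $m$.

Choose a positive homothetic copy $X$ of $N$, with its top side on a line $\nu=m$, $m\in\mathbb Z$, and write $w$ as a combination of values in $X$. Since $w\in E(H(m-1))$, Lemma 1 shows that the part of this combination on the line $\nu=m$ is a combination of the top parts of equations (2).

The top edges of these equations lie in the top side of $X$, because extreme terms cannot cancel. The triangles are homothetic, so the whole stencils lie in $X$. Subtracting these equations gives $w\in E(X\cap H(m-1))$.

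The set $X\cap H(m-1)$ is a smaller homothetic triangle, a point or empty. After finitely many steps we get $w=0$. No genericity was used.

**Theorem 4.** *If $N$ is a triangle, every difference operator that maps solutions of $L$ to solutions of $L^\dagger$ annihilates all solutions of $L$. In particular, a 6-point scheme with $A$, $B$ and $F$ nowhere zero has no Moutard or Goursat reduction given by a local linear rule.*

## 8 Conclusions and perspectives

Darboux covariance of a general scheme is decided by the genus of its polygon. The 6-point scheme is the only covariant scheme that cannot be placed on two adjacent lattice rows. It cannot be enlarged, since every larger polygon has an interior lattice point.

The results have three limits, each of which suggests further work. First, Theorem 3 concerns generic data. Special subclasses can still be covariant, as the self-adjoint schemes of [3] are, and stencils with prescribed gaps are not classified here. Second, the theorem concerns scalar target schemes, and does not exclude transformations into systems. Third, Theorem 1 assumes simple characteristics, and we have not classified differential equations with multiple ones.
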